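\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Dissipative Josephson dynamics of Bose-condensed mixtures at arbitrary transparency of the junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-frequency Josephson equations for a three-dimensional junction between two miscible Bose-condensed mixtures are derived from the nonlinear Gross-Pitaevskii equations, with no expansion in the tunneling amplitudes. The number of components, their masses, and the shape and asymmetry of the junction are arbitrary. The friction matrix equals $HZH$, where $H$ is the Hessian of the exact Josephson energy and $Z$ is an explicit matrix determined by the reservoirs. The static current-phase relations therefore fix the Ohmic dissipation. In an asymmetric junction the phases also experience a gyroscopic force. It appears already in second order in the tunneling amplitudes and is absent from the earlier equations for a binary mixture. For phases varying at a small rate $\epsilon$ along a stable branch, both forces are of order $\epsilon$, and the remainder is proved to be $O(\epsilon^{3/2})$.
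\end{abstract}

\maketitle

\section{INTRODUCTION}

A Josephson junction between neutral superfluids dissipates energy even at zero temperature, because an alternating supercurrent excites gapless sound. Meier and Zwerger \cite{MZ} obtained the resulting Ohmic current for a one-component Bose gas in second order in the tunneling amplitude. Barankov and Burmistrov \cite{BB} derived the effective action in the same order and found a friction coefficient proportional to $\cos^2\varphi$. A conductance attributed to this mechanism has been measured in a paired Fermi gas \cite{DP}.

Burmistrov \cite{Bu} extended the theory to a pointlike junction between binary mixtures. He obtained two coupled equations for the relative phases, specified by a potential energy and a Rayleigh function, again in second order.

Higher orders have been studied for one component. Uchino and Brantut \cite{UB} summed repeated tunneling between reservoirs described by the quadratic Bogoliubov Hamiltonian and solved the resulting Keldysh equations numerically. They found Ohmic dissipative harmonics beyond the tunneling limit. The static current in that approximation was treated in Ref.~\cite{Uc}. A quadratic Hamiltonian leaves out the nonlinear deformation of the condensates near a transparent junction. Other work concerns one-dimensional reservoirs \cite{Po,Bi}, or quantum corrections to a given damped equation \cite{Vi}.

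In this paper we keep the full mean-field nonlinearity and consider $N$ components and any junction of finite size. We show that the vector of particle currents is
\begin{equation*}
j=\partial_\varphi U+(HZH+B)\,\dot\varphi+O(\epsilon^{3/2}),\qquad \dot\varphi=O(\epsilon).
\end{equation*}
Here $U(\varphi)$ is the exact Josephson energy, $H$ is its Hessian, $Z$ depends on the reservoirs only, and $B$ is antisymmetric. In second order, $HZH$ gives the Rayleigh function of Ref.~\cite{Bu}, with the sign of the cross coefficient corrected. The term $B\dot\varphi$ has no counterpart there.

We use three established ideas. Sound emission by a small source is classical acoustics \cite{LL}. A Berry curvature is known to produce an antisymmetric adiabatic response \cite{BR}, for example in multiterminal superconducting junctions \cite{Ri}. The remainder is controlled by a modulated energy, as in the theory of hydrodynamic limits \cite{Br,LZ}. Some care is needed in this last step because the excitation spectrum has no gap.

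\section{MODEL AND STATIONARY STATES}

The gas fills a smooth region consisting of a bounded core and two reservoirs, left ($s=-$) and right ($s=+$). Reservoir $s$ is the part $r>a$ of a half-space or of a full space, so its solid angle $\Omega_s$ is $2\pi$ or $4\pi$. The walls are reflecting (Neumann conditions). The core may join the reservoirs by an aperture or a channel. Alternatively, the region may consist of two pieces, one for each reservoir, coupled only by tunneling.

We set $\hbar=1$ and work at zero temperature in the mean-field approximation. This is the leading order in the gas parameter, which is also the order of the Josephson equations in Ref.~\cite{Bu}. With $n_i=|\Psi_i|^2$, the energy is
\begin{equation}\label{E0}
E_0[\Psi]=\int\! d^3x\,\Bigl[\sum_i\Bigl(\frac{|\nabla\Psi_i|^2}{2m_i}+V_in_i\Bigr)+\frac12(n-\bar n)\cdot u(n-\bar n)\Bigr]
-\sum_i\iint\! d^3x\,d^3x'\,I_i(\bm x,\bm x')\Psi_i^*(\bm x)\Psi_i(\bm x').
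\end{equation}
All coefficients are smooth. The potentials $V_i$ and the symmetric kernels $I_i\ge0$ are supported in the core and need not be small. The densities $\bar n_i>0$ and the interaction matrix $u$ are constant in each reservoir, but may differ between the two. We assume that $u$ is positive definite everywhere, so the mixtures are miscible. Species indices are usually omitted. A product of two species vectors is taken componentwise unless a dot is shown.

Let $\sigma(\bm x)$ be a smooth function equal to $s/2$ in reservoir $s$, with zero normal derivative on the walls. The transferred particle numbers are $Q=\int\sigma\,(n-n|_{t=0})$. As in Ref.~\cite{Bu}, we add a capacity energy $\frac12Q\cdot\Lambda Q$, with a symmetric matrix $\Lambda\ge0$. We also add an external bias term $-b(t)\cdot Q$. Together they produce the potential $\sigma(\Lambda Q-b)$, which is removed by the substitution $\Psi=e^{i\varphi\sigma}\psi$. In terms of $E[\psi;\varphi]=E_0[e^{i\varphi\sigma}\psi]$, the equations of motion are
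\begin{equation}\label{GP}
i\partial_t\psi=\mathcal N(\psi;\varphi)\equiv\frac{\delta E}{\delta\psi^*},\qquad
\dot Q=j\equiv\frac{\partial E}{\partial\varphi},\qquad
\dot\varphi=-\Lambda Q+b .
\end{equation}
The current $j$ depends on $\psi$ in the core only.

For any field $\psi=\sqrt n\,e^{i\theta}$ in a reservoir we have $\mathcal N-i\partial_t\psi=(g+ih)\psi$, where
\begin{equation}\label{gh}
g=\partial_t\theta+u(n-\bar n)+\frac{|\nabla\theta|^2}{2m}-P[n],\qquad
-2nh=\partial_tn+\frac1m\nabla\cdot(n\nabla\theta),\qquad
P[n]=\frac{\nabla^2\sqrt n}{2m\sqrt n}.
\end{equation}
When a field is said to be $O(\cdots)$, the bound also applies to its derivatives with respect to coordinates, phases and slow time, up to a fixed sufficiently high order.

We consider stationary solutions $\psi_*$ with current $J$ that become uniform at infinity:
\begin{equation}\label{tail}
n_*-\bar n=O(r^{-4}),\qquad \theta_*=\theta^m+O(r^{-2}),\qquad
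\theta^m=-\frac{s\,\rho^{-1}J}{\Omega_s r},\qquad \rho=\mathrm{diag}(\bar n_i/m_i).
\end{equation}
The radius $a$ is taken so large that no component of $\psi_*$ vanishes in the reservoirs. Let $L$ be the real-linear derivative of $\mathcal N$ at $\psi_*$, and put
\begin{equation*}
\langle f,w\rangle=2\,\mathrm{Re}\sum_i\int f_i^*w_i,\qquad
\|w\|^2=\int\Bigl(|\nabla w|^2+\frac{|w|^2}{r^2}\Bigr),
\end{equation*}
with $r$ replaced by $a$ in the core. The quadratic part of the energy at fixed $\varphi$ is $W[w]=\frac12\langle Lw,w\rangle$. For $w=e^{i\theta_*}v$ its density in a reservoir is
\begin{equation}\label{W}
\sum_i\Bigl[\frac{|\nabla v_i|^2}{2m_i}+\frac{\nabla\theta_{*i}\cdot\mathrm{Im}(v_i^*\nabla v_i)}{m_i}+P_i[n_*]|v_i|^2\Bigr]+\frac12\ell\cdot u\ell,
\qquad \ell=2\sqrt{n_*}\,\mathrm{Re}\,v .
\end{equation}
We call $\psi_*$ \emph{stable} if $W[w]>0$ whenever $0<\|w\|<\infty$. The following properties are proved in the Appendix.

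(i) Every stable state lies on a smooth branch $\psi_*(\varphi)$ of stable states. The ground state at $\varphi=0$ is stable at any transparency. For two pieces coupled by sufficiently weak tunneling, its branch covers all $\varphi$.

(ii) On a compact part of a branch there are constants $r_0$ and $c>0$ such that $W[w]\ge c\|w\|^2$, even if the last term of (\ref{W}) is omitted for $r>r_0$.

(iii) Let $f=(g+ih)\psi_*$ in the reservoirs, with $g=O(r^{-2})$ and $h=O(r^{-7/2})$. Then $Lw=f$ has exactly one solution of the form $w=(A+i\theta)\psi_*$ there with
\begin{equation}\label{Y}
A=O(r^{-2}),\qquad\theta=O(r^{-1}),\qquad\nabla\theta=O(r^{-2}),\qquad\nabla^2\theta=O(r^{-7/2}).
\end{equation}
The derivatives $\partial_k\psi_*=\partial\psi_*/\partial\varphi_k$ also satisfy (\ref{Y}).

The Josephson energy is $U(\varphi)=E[\psi_*;\varphi]$, and stationarity gives $J_k=\partial_kU$. We define
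\begin{equation}\label{HB}
H_{kl}=\partial_k\partial_lU,\qquad
B_{kl}=2\,\mathrm{Im}\sum_i\int d^3x\,(\partial_k\psi_{*i})^*\,\partial_l\psi_{*i}.
\end{equation}
The integrand of $B_{kl}$ is $\partial_kn_*\cdot\partial_l\theta_*-\partial_ln_*\cdot\partial_k\theta_*=O(r^{-5})$, so the integral converges. Stability at fixed $\varphi$ does not require $H$ to be positive.

\section{THE RESPONSE TO SLOWLY VARYING PHASES}

Let $\varphi$ be a given smooth function of the slow time $\tau=\epsilon t\le T$. We suppose that it is constant for $\tau\le0$ and stays in a compact part of a stable branch. A prime denotes $d/d\tau$. Constants may depend on $T$ and on the junction, but not on $\epsilon$. In this section we construct an approximate solution of the first equation in (\ref{GP}).

Far from the junction, Eqs.~(\ref{gh}) reduce to the sound equations $\partial_t\theta+u\nu=0$ and $\partial_t\nu+\rho\nabla^2\theta=0$. The sound velocities $c_\alpha$ are the eigenvalues of $\mathcal C=(\rho^{1/2}u\rho^{1/2})^{1/2}$. Let $e_\alpha$ be its orthonormal eigenvectors and $\Pi_\alpha=\rho^{-1/2}e_\alpha e_\alpha^T\rho^{-1/2}$. Since $u\rho\,\Pi_\alpha=c_\alpha^2\Pi_\alpha$, the outgoing wave
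\begin{equation*}
\theta^{\rm ret}=-\frac{s}{\Omega_sr}\sum_\alpha\Pi_\alpha J\Bigl(\tau-\frac{\epsilon r}{c_\alpha}\Bigr),\qquad
\nu^{\rm ret}=-u^{-1}\partial_t\theta^{\rm ret}
\end{equation*}
solves the sound equations. Here $J(\tau)$ stands for $J(\varphi(\tau))$. Using $\sum_\alpha\Pi_\alpha=\rho^{-1}$, we write
\begin{equation*}
\theta^{\rm ret}=\theta^m+\epsilon F(\epsilon r,\tau),\qquad
F(y,\tau)=\frac{s}{\Omega_s}\sum_\alpha\frac{\Pi_\alpha}{c_\alpha}\int_0^1d\lambda\,J'\Bigl(\tau-\frac{\lambda y}{c_\alpha}\Bigr).
\end{equation*}
Because $J'=0$ for $\tau\le0$, we have $|\partial_y^kF|\le C(1+y)^{-1-k}$, and $\nu^{\rm ret}$ vanishes for $\epsilon r>T\max c_\alpha$. Near the junction the wave shifts the phases of reservoir $s$ by $\epsilon\vartheta_s$, where
\begin{equation}\label{Z}
\vartheta_s=F(0,\tau)=sZ_sJ',\qquad
Z_s=\frac1{\Omega_s}\,\rho_s^{-1/2}\bigl(\rho_s^{1/2}u_s\rho_s^{1/2}\bigr)^{-1/2}\rho_s^{-1/2},\qquad Z=Z_++Z_- .
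\end{equation}

Near the junction we look for $\psi_*+\epsilon w$, where $Lw=i\psi_*'$ and $w/\psi_*\to i\vartheta_s$ at infinity. Put $\beta=\vartheta_+-\vartheta_-=ZH\varphi'$. The solution is
\begin{equation}\label{w}
w=\frac i2(\vartheta_++\vartheta_-)\psi_*+\Bigl(i\sigma\beta\psi_*+\sum_k\beta_k\partial_k\psi_*\Bigr)+w_B .
\end{equation}
The first term is a global phase rotation. It is annihilated by $L$ and does not change the current. The second term is the derivative at $\lambda=0$ of $e^{i\lambda\beta\sigma}\psi_*(\varphi+\lambda\beta)$. This field is stationary for $E[\,\cdot\,;\varphi]$ and carries the current $J(\varphi+\lambda\beta)$. Hence the second term is also annihilated by $L$, and it changes the current by $H\beta=HZH\varphi'$.

The third term solves $Lw_B=i\psi_*'$. Let $\zeta$ be a smooth radial cutoff, equal to 0 in the core and to 1 for $r\ge2a$. In a reservoir $i\psi_*'=(-\theta_*'+in_*'/2n_*)\psi_*$, and its $1/r$ part is matched by
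\begin{equation*}
w^m=-\frac{\zeta\psi_*}{2\bar n}\,u^{-1}\partial_\tau\theta^m .
\end{equation*}
The remaining source $i\psi_*'-Lw^m$ has $g=O(r^{-2})$ and $h=O(r^{-4})$, so property (iii) supplies $w_B-w^m$.

To find the current carried by $w_B$, we differentiate $\mathcal N(\psi_*;\varphi)=0$ and obtain $\partial\mathcal N/\partial\varphi_k=-L\partial_k\psi_*$. The change of $j_k$ is therefore
\begin{equation*}
\langle\partial\mathcal N/\partial\varphi_k,w_B\rangle=-\langle\partial_k\psi_*,Lw_B\rangle=-\langle\partial_k\psi_*,i\psi_*'\rangle=\sum_lB_{kl}\varphi_l'.
\end{equation*}
There is no surface term, since both fields are $O(r^{-1})$ and their gradients are $O(r^{-2})$.

We now join the two zones. In a reservoir the density and phase variations corresponding to (\ref{w}) are
\begin{equation*}
n_1=-u^{-1}\partial_\tau\theta^m+\tilde n,\qquad\theta_1=\vartheta_s+\tilde\theta,
\end{equation*}
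where $\tilde n$ and $\tilde\theta$ obey the bounds (\ref{Y}) on $A$ and $\theta$. Take a cutoff $\chi(\epsilon r)$ equal to 1 for $\epsilon r\le1$ and to 0 for $\epsilon r\ge2$, and define
\begin{gather*}
n^a=n_*+\nu^{\rm ret}+\epsilon\chi\tilde n,\qquad
\theta^a=\theta_*+\epsilon F+\epsilon\chi\tilde\theta,\\
\psi_a=(1-\zeta)(\psi_*+\epsilon w)+\zeta\sqrt{n^a}\,e^{i\theta^a}.
\end{gather*}
In the core and for $r\le2a$ we have $\psi_a=\psi_*+\epsilon w+O(\epsilon^2)$. The residual $f=\mathcal N(\psi_a;\varphi)-i\partial_t\psi_a$ is thus $O(\epsilon^2)$ there, and
\begin{equation}\label{ja}
j[\psi_a;\varphi]=J+\epsilon(HZH+B)\varphi'+O(\epsilon^2).
\end{equation}

It remains to estimate $f=(g+ih)\psi_a$ for $r>2a$. Introduce
\begin{align*}
\nu&=n^a-n_*-\epsilon n_1=-\epsilon^2u^{-1}\partial_\tau F-\epsilon(1-\chi)\tilde n,\\
\Xi&=\theta^a-\theta_*-\epsilon\theta_1=\epsilon(F-\vartheta_s)-\epsilon(1-\chi)\tilde\theta .
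\end{align*}
Let $\kappa=(1+\epsilon r)^{-1}$. On the support of $1-\chi$ we have $1/r\le2\epsilon\kappa$, while on the supports of $\chi$ and $\nu^{\rm ret}$ the weight $\kappa$ is bounded below. It follows that
\begin{equation}\label{bounds}
\nu,\ \nabla\Xi=O(\epsilon^2\kappa),\qquad
\nabla^2\nu=O(\epsilon^2\kappa/r),\qquad
n^a-n_*,\ \nabla(\theta^a-\theta_*)=O(\epsilon\kappa/r).
\end{equation}
We insert $n^a$ and $\theta^a$ into (\ref{gh}) and use the stationary equation, the equation for $w$, and the sound equations. The terms that remain are
\begin{align*}
g={}&\epsilon^2\chi\,\partial_\tau\tilde\theta-\epsilon(1-\chi)u\tilde n+G_1+G_2,\\
-2n^ah={}&\epsilon^2\chi\,\partial_\tau\tilde n-\epsilon\rho\nabla^2[(1-\chi)\tilde\theta]
+\frac1m\nabla\cdot\bigl[(n_*-\bar n)\nabla\Xi+\nu\nabla\theta_*+(n^a-n_*)\nabla(\theta^a-\theta_*)\bigr].
\end{align*}
Here $G_1$ is the first variation of $|\nabla\theta|^2/2m-P[n]$ at $(n_*,\theta_*)$ in the direction $(\nu,\Xi)$. It consists of $-\nabla^2\nu/4mn_*$ and of terms with coefficients $O(r^{-2})$. The term $G_2$ is the Taylor remainder of the same expression. It is quadratic in the last two quantities of (\ref{bounds}) and their derivatives.

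By (\ref{tail}), (\ref{Y}) and (\ref{bounds}), every term of $g$ is $O(\epsilon^2\kappa/r)$ and every term of $h$ is $O(\epsilon^2\kappa/r^2)$. Consequently
\begin{equation}\label{res}
\int_{r>2a}\bigl(|g|^2+r^2|h|^2\bigr)\le C\epsilon^4\int_0^\infty\kappa^2\,dr=C\epsilon^3 .
\end{equation}
The same bound holds for $\partial_\tau g$ and $\partial_\tau h$.

\section{JOSEPHSON EQUATIONS}

We return to the full system (\ref{GP}). The low-frequency regime is defined by
\begin{equation*}
\Lambda=\epsilon^2\Lambda_0,\qquad b=\epsilon\,b_0(\epsilon t),
\end{equation*}
where $b_0$ is smooth and vanishes for $\tau\le0$. Both the plasma frequencies and the bias are then $O(\epsilon)$, while the phases may change by amounts of order unity. Initially the system is in a stable stationary state with $Q=0$ and $\Lambda J=0$. This includes a junction driven out of equilibrium and, for $\Lambda=0$, a junction with prescribed phases.

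Equation (\ref{ja}) suggests the reduced equations
\begin{equation}\label{JE}
\dot Q=\partial_\varphi U+(\Gamma+B)\dot\varphi,\qquad\dot\varphi=-\Lambda Q+b,\qquad\Gamma=HZH .
\end{equation}
Let $(\varphi_a,Q_a)$ be their solution. We assume that $\varphi_a$ stays in a fixed compact part of the stable branch for $\tau\le T$. In the variables $\varphi$, $\epsilon Q$ and $\tau$, the system (\ref{JE}) is regular at $\epsilon=0$. The $\tau$ derivatives of $\varphi_a$ are therefore bounded uniformly in $\epsilon$, and the preceding section gives a field $\psi_a$ built on $\varphi_a$.

To compare it with the exact solution, we write
\begin{equation*}
\psi=\psi_a+e^{iS}v,\qquad S=\zeta\theta^a,\qquad\varphi=\varphi_a+\delta\varphi,\qquad Q=Q_a+\delta Q .
\end{equation*}
Let $E^{(2)}$ be $E[\psi;\varphi]$ minus its first-order Taylor polynomial at $(\psi_a,\varphi_a)$. Put $f_Q=j[\psi_a;\varphi_a]-\dot Q_a$, which is $O(\epsilon^2)$ by (\ref{ja}), and define
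\begin{equation*}
\mathcal E=E^{(2)}+\sum_i\int\partial_tS_i\,|v_i|^2+\frac12\delta Q\cdot\Lambda\,\delta Q+\langle f,e^{iS}v\rangle+f_Q\cdot\delta\varphi .
\end{equation*}
Subtracting the approximate equations from (\ref{GP}) gives exactly
\begin{equation*}
i\partial_tv=\frac{\delta\mathcal E}{\delta v^*},\qquad
\delta\dot Q=\frac{\partial\mathcal E}{\partial\,\delta\varphi},\qquad
\delta\dot\varphi=-\frac{\partial\mathcal E}{\partial\,\delta Q}.
\end{equation*}
These are Hamilton's equations, so $d\mathcal E/dt$ equals the explicit time derivative of $\mathcal E$ at fixed $v$, $\delta\varphi$ and $\delta Q$. We consider solutions regular enough to obey this energy balance.

For $r>2a$, let $D=|\psi|^2-n^a=2\sqrt{n^a}\,\mathrm{Re}\,v+|v|^2$ be the exact density error. By (\ref{gh}), the potential terms multiplying $|v|^2$ in $\mathcal E$ add up to $g+P[n^a]$. The part $g|v|^2$ combines with the residual into $gD$. The density of $\mathcal E$ for $r>2a$ is thus
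\begin{equation}\label{Efar}
\sum_i\Bigl[\frac{|\nabla v_i|^2}{2m_i}+\frac{\nabla\theta_i^a\cdot\mathrm{Im}(v_i^*\nabla v_i)}{m_i}+P_i[n^a]|v_i|^2+g_iD_i+2\sqrt{n_i^a}\,h_i\,\mathrm{Im}\,v_i\Bigr]+\frac12D\cdot uD .
\end{equation}
We measure the error by
\begin{equation*}
d^2=\|v\|^2+\int_{r>2a}|D|^2+|\delta\varphi|^2+\delta Q\cdot\Lambda\,\delta Q
\end{equation*}
and derive two estimates, valid as long as $d$ is below a small fixed number.

The first is a lower bound on $\mathcal E$. By (\ref{res}), the terms containing residuals are at most $C\epsilon^{3/2}d$. Next, $\nabla\theta^a-\nabla\theta_*=O(\epsilon/r)$. Also $P[n^a]-P[n_*]=O(\epsilon/r^2)$, because $\nabla^2\nu^{\rm ret}=O(\epsilon^3/r)$ and $\epsilon r$ is bounded on its support. Replacing these coefficients by their static values therefore costs at most $C\epsilon d^2$. In the bounded region consisting of the core and $r<r_0$, the Sobolev inequality bounds the cubic and quartic terms by $Cd^3$. The quadratic terms containing $\delta\varphi$ are at most $C|\delta\varphi|\,d$. What is left is the truncated form of property (ii), the positive term $\frac12\int_{r>r_0}D\cdot uD$, and the capacity term. Hence, for a large constant $K$ and small $\epsilon$,
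\begin{equation}\label{low}
\mathcal F\equiv\mathcal E+K|\delta\varphi|^2+K\epsilon^3\ge c\,(d^2+\epsilon^3).
\end{equation}

The second estimate concerns the time derivative. The coefficients in (\ref{Efar}) satisfy
\begin{equation*}
\partial_t\nabla\theta^a=O(\epsilon/r),\qquad\partial_tP[n^a]=O(\epsilon/r^2),\qquad\partial_tn^a=O(\epsilon/r).
\end{equation*}
In particular $|\partial_tD|\le C\epsilon|v|/r$ at fixed $v$. With (\ref{res}) and the Schwarz inequality, the region $r>2a$ contributes at most $C\epsilon(d^2+\epsilon^{3/2}d)$ to $d\mathcal E/dt$. The remaining bounded region obeys the same estimate. Indeed, its contribution is a smooth functional of $(v,\delta\varphi)$ whose coefficients depend on $t$ through $\tau$, which vanishes at zero, and whose linear part is $O(\epsilon^2)$. Finally, $|\delta\dot\varphi|=|\Lambda\,\delta Q|\le C\epsilon d$. Together with (\ref{low}) this gives
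\begin{equation*}
\dot{\mathcal F}\le C\epsilon\mathcal F,\qquad\mathcal F(0)=K\epsilon^3 .
\end{equation*}
Thus $d\le C\epsilon^{3/2}$ for $t\le T/\epsilon$, and for small $\epsilon$ the error never leaves the range assumed above.

Since $j$ is a smooth functional of the field in the core, $j[\psi;\varphi]=j[\psi_a;\varphi_a]+O(d)$. Using (\ref{ja}), we obtain the main result. \emph{Under the stated assumptions, the solution of the nonlinear equations (\ref{GP}) satisfies}
\begin{equation}\label{main}
|\varphi-\varphi_a|\le C\epsilon^{3/2},\qquad
\bigl|\,j-\partial_\varphi U-(HZH+B)\dot\varphi\,\bigr|\le C\epsilon^{3/2}
\qquad(0\le t\le T/\epsilon),
\end{equation}
\emph{with $H$, $B$ and $Z$ given by (\ref{HB}) and (\ref{Z}).} The velocity-dependent forces are of order $\epsilon$, so the estimate resolves them.

For $\Lambda>0$, Eqs.~(\ref{JE}) have the mechanical form
\begin{equation}\label{mech}
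\Lambda^{-1}\ddot\varphi+B\dot\varphi+\frac{\partial U}{\partial\varphi}=-\frac{\partial R}{\partial\dot\varphi}+\Lambda^{-1}\dot b,
\qquad R=\frac12\,\frac{dJ}{dt}\cdot Z\,\frac{dJ}{dt}.
\end{equation}
They describe a particle moving with friction in the potential $U$ and in a magnetic field $B$. The junction enters the Rayleigh function $R$ only through its supercurrents. We have $\Gamma\ge0$ and $\det\Gamma=(\det H)^2\det Z$, so a frictionless direction exists exactly where $\det H=0$. For one component, the friction vanishes at any smooth maximum of $J(\varphi)$ on the stable branch.

Complex conjugation maps $\varphi$ to $-\varphi$, preserves $\Gamma$ and reverses $B$. The Onsager relation therefore reads $(\Gamma+B)_{kl}(\varphi)=(\Gamma+B)_{lk}(-\varphi)$, and it allows a nonsymmetric kinetic matrix. The field $B$ vanishes for $N=1$. It also vanishes if a left-right reflection maps $\psi_*$ to its complex conjugate, since the integrand in (\ref{HB}) is then odd.

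The dc conductance follows when the stable branch is $2\pi$-periodic in every phase, up to a gauge transformation. Write $U=\sum_pU_pe^{ip\cdot\varphi}$ with integer vectors $p$. Take $\Lambda=0$ and a constant bias with rationally independent components, and average (\ref{JE}) over the phases. The averages of $\partial_\varphi U$ and $B$ vanish. For $B$ this holds because its integrand is, at each $\bm x$, the curl of the periodic vector $\mathrm{Im}(\psi_*^*\cdot\partial_k\psi_*)$. The mean current is $Gb$, with
\begin{equation}\label{G}
G_{kl}=\sum_p|U_p|^2\,(p\cdot Zp)\,p_kp_l .
\end{equation}
For one component this is $G=Z\,\overline{(dJ/d\varphi)^2}$, where $Z=\sum_sm/(\Omega_s\bar n_sc_s)$. If $J$ ranges between $\pm J_c$, its total variation over a period is at least $4J_c$. The Schwarz inequality then gives $G\ge4ZJ_c^2/\pi^2$ for any shape of the current-phase relation.

\section{POINTLIKE JUNCTION IN A BINARY MIXTURE}

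We now compare with Ref.~\cite{Bu}. Let $N=2$, $\Omega_s=4\pi$ and $\Delta_{ik}=u_{ik}\sqrt{\bar n_i\bar n_k}$. For a $2\times2$ matrix, $\mathcal C=(\mathcal C^2+c_1c_2)/(c_1+c_2)$, and (\ref{Z}) becomes
\begin{equation*}
Z_s=\frac{1}{4\pi c_1c_2(c_1+c_2)}
\begin{pmatrix}
(m_1/\bar n_1)(c_1c_2+\Delta_{22}/m_2)&-u_{12}\\
-u_{12}&(m_2/\bar n_2)(c_1c_2+\Delta_{11}/m_1)
\end{pmatrix}_{\!s}.
\end{equation*}
We expand in the tunneling amplitudes $I_i$ and then shrink the kernels to a point.

In first order $J_i=2I_i\sqrt{\bar n_{i+}\bar n_{i-}}\sin\varphi_i$. With $t_{is}=I_i\sqrt{\bar n_{i,-s}}$, the friction coefficients in second order are
\begin{align}
\Gamma_{11}&=\frac{m_1\cos^2\varphi_1}{\pi}\sum_s\Bigl[t_1^2\,\frac{c_1c_2+\Delta_{22}/m_2}{c_1c_2(c_1+c_2)}\Bigr]_s,\nonumber\\
\Gamma_{12}&=-\frac{\cos\varphi_1\cos\varphi_2}{\pi}\sum_s\Bigl[\frac{t_1t_2\Delta_{12}}{c_1c_2(c_1+c_2)}\Bigr]_s .\label{G12}
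\end{align}
The diagonal coefficient coincides with that of Ref.~\cite{Bu}. For one component and equal reservoirs it gives $G=I^2m\bar n/\pi c$, the zero-temperature tunneling conductance of Ref.~\cite{UB}.

For equal reservoirs, $\Gamma_{12}$ has the magnitude printed in Ref.~\cite{Bu} and the opposite sign. The Green function of that paper confirms our sign. At small frequency and momentum it is $F_{12}\simeq-\Delta_{12}\omega_n^2/[(\omega_n^2+c_1^2p^2)(\omega_n^2+c_2^2p^2)]$, whose momentum integral is $-\Delta_{12}|\omega_n|/[4\pi c_1c_2(c_1+c_2)]$.

To find $B$, write $\psi_*=\sqrt{\bar n}+X+iY$ and $\eta=\mathrm{diag}(p^2/2m_i)$. The first-order stationary equations in momentum space are
\begin{equation*}
(\eta+2\Delta)X=t_s\cos\varphi,\qquad\eta Y=-s\,t_s\sin\varphi .
\end{equation*}
The matrix element that couples the species is
\begin{equation*}
[(\eta+2\Delta)^{-1}]_{12}=-\frac{8m_1m_2\Delta_{12}}{(p^2+k_1^2)(p^2+k_2^2)},
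\end{equation*}
where $k_1k_2=4m_1m_2c_1c_2$, $k_1+k_2=2M$ and $M=(m_1\Delta_{11}+m_2\Delta_{22}+2m_1m_2c_1c_2)^{1/2}$. It follows that
\begin{equation*}
\int\frac{d^3p}{(2\pi)^3}\,\frac{[(\eta+2\Delta)^{-1}]_{12}}{\eta_k}=-\frac{m_k\Delta_{12}}{2\pi c_1c_2M}.
\end{equation*}
Substitution into $B_{12}=2\sum_s\int(\partial_1X\cdot\partial_2Y-\partial_2X\cdot\partial_1Y)$ yields
\begin{equation}\label{B12}
B_{12}=-\frac{m_2\sin\varphi_1\cos\varphi_2-m_1\cos\varphi_1\sin\varphi_2}{\pi}\,\sum_ss\Bigl[\frac{t_1t_2\Delta_{12}}{c_1c_2M}\Bigr]_s .
\end{equation}
For equal masses $M=m(c_1+c_2)$. Then $\Gamma_{12}$ contains the sum, and $B_{12}$ the difference, of the same two reservoir terms. In an asymmetric junction the gyroscopic force is therefore generally comparable to the cross friction, and it has the same $1/c_2$ growth toward demixing. It must be added to the asymmetric equations of Ref.~\cite{Bu}.

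Finally, the cross friction (\ref{G12}) averages to zero for incommensurate biases, so dc drag lies beyond second order. The solution $X$ above gives the mixed term $E_{12}\cos\varphi_1\cos\varphi_2$ of $U$. Inserting it into (\ref{G}), we find the leading drag conductance
\begin{equation*}
G_{12}=\frac12E_{12}^2Z_{12},\qquad E_{12}=\frac{2m_1m_2}{\pi}\sum_s\Bigl[\frac{t_1t_2\Delta_{12}}{M}\Bigr]_s .
\end{equation*}
It is of fourth order in the amplitudes and is negative for interspecies repulsion.

\section{CONCLUSION}

We have derived the dissipative Josephson equations for multicomponent condensates at arbitrary transparency, with the error bound (\ref{main}). The Rayleigh function is a quadratic form in the time derivatives of the supercurrents, and its matrix depends only on the reservoirs. A measurement of the static current-phase relations thus predicts the damping and, for a periodic branch, the dc conductance matrix. Asymmetric junctions also have a gyroscopic force, given in general by (\ref{HB}) and for a weak pointlike contact by (\ref{B12}).

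The result concerns zero-temperature mean-field dynamics and reservoirs from which the emitted sound does not return. It holds for any fixed number of Josephson periods while the state remains on a stable branch. It does not describe phase slips at the end of a branch. The constants are not uniform at the demixing point, which needs a separate treatment.

\section*{APPENDIX}

Here we prove properties (i)--(iii), starting from one stable state with the behavior (\ref{tail}).

\emph{Property (ii).} Let $W_k$ be $W$ with the term $\frac12\ell\cdot u\ell$ omitted for $r>k$. By Hardy's inequality, the kinetic energy plus $\int_{\rm core}|w|^2$ is equivalent to $\|w\|^2$. The form $W_k$ is the sum of this positive form, the nonnegative $\ell$ term in the reservoirs, and a remainder independent of $k$. The remainder is compact with respect to $\|\cdot\|$, since $\nabla\theta_*=O(r^{-2})$ and $P[n_*]=O(r^{-4})$.

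Suppose that $\|w_k\|=1$ and $W_k[w_k]\le1/k$ for $k\to\infty$. By lower semicontinuity and monotonicity in $k$, a weak limit $w$ has $W_l[w]\le0$ for every $l$. Hence $W[w]\le0$, and stability gives $w=0$. The compact remainder then tends to zero, so $W_k[w_k]$ is bounded below by a positive constant. This contradiction proves (ii) for one state.

\emph{Property (iii).} Let $\mathcal Y$ be the space of fields obeying (\ref{Y}) and the wall condition, and $\mathcal Y'$ the space of sources in (iii). We use H\"older norms on unit balls with the indicated weights, and two more derivatives for fields than for sources. Let $\mathcal X\supset\mathcal Y$ be the energy space, defined by $\|w\|<\infty$ and $\ell\in L^2$. By (ii), $W$ is coercive on $\mathcal X$.

A half-space is reduced to a full space by even reflection. For $z=A+i\theta$ in a reservoir we have $L(z\psi_*)=(L_0z+L_1z)\psi_*$, with
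\begin{equation*}
L_0z=-\frac{\nabla^2z}{2m}+2u(\bar nA),\qquad
L_1z=-\frac{\nabla\ln\psi_*\cdot\nabla z}{m}+2u[(n_*-\bar n)A].
\end{equation*}
On $\mathbb R^3$ the operator $L_0$ is inverted by Yukawa kernels for $A$ and by the Coulomb kernel for $\theta$. The former preserve power-law decay. The latter takes $O(r^{-7/2})$ to a function $O(r^{-1})$ with gradient $O(r^{-2})$. Thus $L_0:\mathcal Y\to\mathcal Y'$ is invertible.

The operator $L_1$ maps $\mathcal Y$ into $O(r^{-4})$. When cut off to $r>r_1$, it has norm $O(r_1^{-1/2})$ from $\mathcal Y$ to $\mathcal Y'$. By Hardy's inequality it is also $O(r_1^{-1})$ as a form on $\mathcal X$. For large $r_1$, the sum of $L_0$ and the cut-off $L_1$ is therefore invertible in both settings. The two inverses agree on compactly supported sources because $\mathcal Y\subset\mathcal X$.

Given $f\in\mathcal Y'$, we first use this inverse to solve $Lw=f$ at large $r$. That leaves a source of compact support, for which the Lax-Milgram theorem gives a solution in $\mathcal X$. This solution is locally regular by elliptic estimates. After multiplication by a cutoff to large $r$, it solves the equation on $\mathbb R^3$ with a compactly supported source, and so it belongs to $\mathcal Y$. Uniqueness follows from coercivity. Hence $L:\mathcal Y\to\mathcal Y'$ is an isomorphism.

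\emph{Property (i).} We parametrize nearby fields by $\psi=e^{i\zeta\theta}(\psi_*+w-i\zeta\theta\psi_*)$, with $w\in\mathcal Y$ and $\theta=\mathrm{Im}(w/\psi_*)$. By (\ref{gh}), $e^{-i\zeta\theta}\mathcal N(\psi;\varphi)$ is a smooth map into $\mathcal Y'$, and its derivative with respect to $w$ at zero is $L$. The implicit function theorem gives a branch that is smooth in $\mathcal Y$.

On this branch put $\sqrt n=\sqrt{\bar n}(1+A)$. The equation $g=0$ reads $-\nabla^2A/2m+2u(\bar nA)=O(r^{-4})$, so $A=O(r^{-4})$. The equation $h=0$ then gives $\nabla^2\theta_*=O(r^{-6})$, so $\theta_*=q/r+O(r^{-2})$. Particle conservation fixes the outward flux as $sJ$, which gives (\ref{tail}). The same argument applies to the $\varphi$ derivatives. The truncated form in (ii) depends continuously on $\varphi$. Nearby states are therefore stable, and the constants in (ii) are uniform on compact sets.

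At $\varphi=0$ we minimize (\ref{E0}) over nonnegative fields with $\Psi-\sqrt{\bar n}\in H^1$. A minimizer exists because $|n-\bar n|\ge\sqrt{\bar n}\,|\Psi-\sqrt{\bar n}|$ and the quartic term dominates the negative terms in the core. Since $E_0[|\Psi|]\le E_0[\Psi]$, it is an unconstrained minimizer and solves the stationary equation. It is positive by the maximum principle. It approaches $\sqrt{\bar n}$ exponentially because $u$ is positive definite. For $w=z\psi_*$, integration by parts with the stationary equation gives
\begin{equation*}
W=\sum_i\Bigl[\int\frac{n_{*i}|\nabla z_i|^2}{2m_i}+\frac12\iint I_i\,\psi_{*i}(\bm x)\psi_{*i}(\bm x')\,|z_i(\bm x)-z_i(\bm x')|^2\Bigr]
+2\int(n_*\mathrm{Re}\,z)\cdot u\,(n_*\mathrm{Re}\,z).
\end{equation*}
This vanishes only for locally constant $z$, and $\|w\|<\infty$ then forces $z=0$. The ground state is thus stable at any transparency.

Finally, for two disconnected pieces we take $\sigma$ constant on each. At $I_i=0$ the ground state is then stable and independent of $\varphi$. Applying the implicit function theorem with the tunneling strength as a further parameter, uniformly on the compact torus of phases, gives a smooth periodic stable branch for weak tunneling.

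\begin{thebibliography}{99}
\bibitem{MZ} F. Meier and W. Zwerger, Phys. Rev. A \textbf{64}, 033610 (2001).
\bibitem{BB} R. A. Barankov and S. N. Burmistrov, Phys. Rev. A \textbf{67}, 013611 (2003).
\bibitem{DP} G. Del Pace, W. J. Kwon, M. Zaccanti, G. Roati, and F. Scazza, Phys. Rev. Lett. \textbf{126}, 055301 (2021).
\bibitem{Bu} S. N. Burmistrov, \emph{Dissipative dynamics of the Josephson effect in the binary Bose-condensed mixtures}, arXiv:1104.0647.
\bibitem{UB} S. Uchino and J.-P. Brantut, Phys. Rev. Research \textbf{2}, 023284 (2020); arXiv:1906.09191.
\bibitem{Uc} S. Uchino, arXiv:2106.12750.
\bibitem{Po} J. Polo, V. Ahufinger, F. W. J. Hekking, and A. Minguzzi, Phys. Rev. Lett. \textbf{121}, 090404 (2018).
\bibitem{Bi} F. Binanti, K. Furutani, and L. Salasnich, arXiv:2104.11259.
\bibitem{Vi} C. Vianello, A. Bardin, and L. Salasnich, arXiv:2605.19643.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Fluid Mechanics}, 2nd ed. (Pergamon, Oxford, 1987), Sec. 74.
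\bibitem{BR} M. V. Berry and J. M. Robbins, Proc. R. Soc. London A \textbf{442}, 659 (1993).
\bibitem{Ri} R.-P. Riwar, M. Houzet, J. S. Meyer, and Y. V. Nazarov, Nat. Commun. \textbf{7}, 11167 (2016).
\bibitem{Br} Y. Brenier, Commun. Partial Differ. Equ. \textbf{25}, 737 (2000).
\bibitem{LZ} F. Lin and P. Zhang, Arch. Ration. Mech. Anal. \textbf{179}, 79 (2006).
\end{thebibliography}

\end{document}
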